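\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,enumitem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Wb}{\overline{W}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Bez}{Bez}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Exponents of Jacobians and repeated Frobenius eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the class group of a curve of genus $g$ over $\F_q$ has exponent at least $g^{1-o(1)}$, unless some Frobenius eigenvalue has multiplicity greater than $g/\log_q g$. For curves of smaller exponent we give asymptotically sharp lower bounds in terms of that multiplicity and of the gonality. This improves the bounds of Kadets and Keliher, which give $g^{1/2}/\log_q g$ in general. The method also applies to relative class groups.
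\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a curve of genus $g$ over a finite field $\F_q$ of characteristic $p$. The $2g$ Frobenius eigenvalues of $X$ determine the order of the class group $\Pic^0X$, but not its structure. This paper is about its exponent, and about what a small exponent forces on the eigenvalues.

Madan and Madden \cite{MM} showed that the exponent tends to infinity with $g$, and Stichtenoth \cite{St} proved a lower bound of order $g^{1/3}/\log g$. Kadets and Keliher improved this by bringing in the gonality.

\begin{theorem}[{\cite[Theorem 1.2]{KK}}]\label{thm:KK}
If $\gon X>1$, the exponent $e$ of $\Pic^0X$ satisfies
\[e\geqslant\max\left(\frac{\gon X}{2\lceil\log_q(2g+1)\rceil},\ \frac{g}{4(\gon X-1)\lceil\log_q(7g+1)\rceil}\right)\geqslant\frac{g^{1/2}}{4\lceil\log_q(7g+1)\rceil}.\]
\end{theorem}

Hermitian curves show that $g^{1/2}$ cannot be replaced by a higher power for all curves. We show that it can be replaced by $g^{1-o(1)}$ except for curves which, like the Hermitian ones, have a highly repeated eigenvalue. Let $\mu(X)$ be the largest multiplicity of a Frobenius eigenvalue of $X$. For $g\geqslant3$ put
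\[\omega(g)=\exp\bigl(C\sqrt{\log g\,\log\log g}\bigr)=g^{o(1)},\]
where $C$ is a sufficiently large absolute constant. Every $o(1)$ tends to zero as $g\to\infty$, uniformly in $q$ and $X$.

\begin{theorem}\label{thm:exponent}
Suppose $X/\F_q$ is a curve of genus $g\geqslant 3$, and let $e$ be the exponent of $\Pic^0X$. Then either $e\geqslant g/\omega(g)$, or $e\geqslant p$ and
\[e\geqslant(1-o(1))\max\left(q^{g/\mu(X)},\ \frac{2g}{\gon X-1}\right).\]
In particular, whatever the gonality, $e\geqslant g^{1-o(1)}$ if $\mu(X)\leqslant g/\log_qg$ or if $p\geqslant g$.
\end{theorem}

For $g\geqslant4$ the condition on $\mu(X)$ holds if the eigenvalues are distinct. It also holds if the Jacobian is simple, since then $\mu(X)\leqslant2\log_pq$ by Tate's description of the endomorphism algebra. For all curves with $\gon X\geqslant g^{\varepsilon}$, the theorem removes the logarithm from the second term of Theorem \ref{thm:KK} and supplies the optimal constant.

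Behind Theorem \ref{thm:exponent} is a statement about eigenvalues, which holds for quotients of the class group as well.

\begin{theorem}\label{thm:spectrum}
Suppose $X/\F_q$ is a curve of genus $g\geqslant3$ and $G\subset\Pic^0X$ is a subgroup of order at most $q^h$, with $h\geqslant0$ an integer. Let $e$ be the exponent of $\Pic^0X/G$. Then there is a set of at most $2\log_qe$ numbers which contains all but $\omega(g)(h+1)^2e^2/g$ of the $2g$ Frobenius eigenvalues.
\end{theorem}

This gives a bound for relative class groups.

\begin{theorem}\label{thm:relative}
Suppose $\phi\colon X_1\to X_2$ is a covering of curves of genera $g_1\geqslant3$ and $g_2$. Then the exponent $e$ of $\Pic^0X_1/\phi^*\Pic^0X_2$ satisfies
\[e\geqslant\min\left(\frac{g_1}{(g_2+1)\,\omega(g_1)},\ (1-o(1))\,q^{g_1/\mu(X_1)}\right).\]
\end{theorem}

The corresponding bound in \cite[Theorem 1.3]{KK} is at most $\sqrt{g_1}/(16g_2)$.

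\begin{remark}\label{rmk:sharp}
Both terms of the maximum in Theorem \ref{thm:exponent} are sharp. Let $s$ be a power of $p$, let $Q=q^s$, and for $1\leqslant i\leqslant s$ let $A_i(y)$ be the $i$-fold iterate of $y^q+y$. The curve $A_i(y)=x^{Q+1}$ has genus $Q(q^i-1)/2$ and gonality at most $q^i$, so $2g/(\gon X-1)\geqslant Q$. It is covered by the Hermitian curve $y^Q+y=x^{Q+1}$. Hence Frobenius satisfies $F^{2s}=-Q$ on its Jacobian, and $e$ divides $Q+1$. If $q$ is even and $s\geqslant4$, then $T^{2s}+Q$ is irreducible, so $q^{g/\mu(X)}=Q$. Varying $i/s$ gives $e=g^{\alpha+o(1)}$ for every $\alpha\in[1/2,1)$.
\end{remark}

\begin{remark}
We do not improve the first term of Theorem \ref{thm:KK}. For curves of bounded gonality, its second term is larger than $g/\omega(g)$.
\end{remark}

\section{Outline of the main argument}

On a maximal curve over $\F_{Q^2}$ the divisors $Qx+Fx$ are all linearly equivalent (see \cite[Chapter 10]{HKT}), and this is why the exponent is small. We prove an approximate converse: a small exponent produces a polynomial $a$, with coefficients between $0$ and $e$, such that $a(F)$ kills most of the Jacobian.

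As in \cite{KK}, we start from the linear equivalences $eP\equiv eP'$ between closed points of degree about $\log g$, but we use all of them at once. There are so many that a Wronskian count, in the manner of St\"ohr and Voloch \cite{SV}, gives information at a general point $x$. Namely, the system $|eP|$ has members containing $e(x+Fx+\dots+F^{j-1}x)$, where $j=\frac12\deg P$, and the only points common to these members are Frobenius iterates of $x$.

Next we put $X$ inside a variety $W$ cut out by its low degree equations, and extend these members to divisors on $W$. They share too many points of $X$ to meet in codimension two, so they have a common component. This component cuts out a divisor $a(F)x$ on $X$. Classes which extend to $W$ in this way can move only in a small abelian subvariety of the Jacobian, and so most eigenvalues are roots of $a$.

Section \ref{sec:W} constructs $W$ and proves the two facts about it that we have just used. Section \ref{sec:main} proves Theorems \ref{thm:exponent} and \ref{thm:spectrum}, and Section \ref{sec:relative} treats the relative case.

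\section{Conventions and Tools}

Curves are smooth, projective and geometrically integral. We write $k=\overline{\F}_q$ and work over $k$, except that $\Pic^0X=J(\F_q)$ and $\gon X$ refer to $\F_q$. Here $J$ is the Jacobian. The $q$-Frobenius $F$ is a bijection of $X(k)$, and we put $[x]_n=x+Fx+\dots+F^{n-1}x$. For a Weil divisor $E$ on a normal variety, $L(E)$ is the space of functions $f$ with $\dv f\geqslant-E$. Implied constants are absolute.

A divisor $\Gamma$ on a product $X\times Y$ is \emph{horizontal} if each of its components dominates both factors. We write $\Gamma_x$ for its fiber over $x\in X(k)$. When $Y=X$, the \emph{degree} of $\Gamma$ means $\deg\Gamma_x$, and $x\mapsto\Gamma_x$ induces an endomorphism of $J$. For $i\in\Z$ let $\Delta_i\subset X\times X$ be the reduced curve $\{(x,F^ix)\}$. Its self-intersection is $q^{|i|}(2-2g)$.

\subsection{Classical formulas}
The next two results hold in every characteristic.

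\begin{theorem}[Castelnuovo's bound; see {\cite[Chapter 7]{HKT}}]\label{thm:cast}
If a curve of genus $g>0$ has a birational linear system of degree $d$ and dimension $r$, then $r\geqslant2$ and $2g(r-1)\leqslant d^2$. In particular $r\leqslant d^2/g$.
\end{theorem}

\begin{theorem}[Asymptotic Riemann--Roch; see {\cite[VI.2]{Ko}}]\label{thm:RR}
If $M$ is a nef Cartier divisor on a projective variety of dimension $t$, then $h^0(QM)=(M^t+o(1))Q^t/t!$ as $Q\to\infty$.
\end{theorem}

\subsection{Hilbert functions}
For a closed subscheme $Y\subset\Aff^N$, let $\HF_Y(n)$ be the dimension of the image in $\OO(Y)$ of the polynomials of degree at most $n$.

Suppose $f_1,\dots,f_{N-t}\in k[w_1,\dots,w_N]$ have degree at most $m$. Put $w'=(w_1,\dots,w_t,w'_{t+1},\dots,w'_N)$ and write $f_i(w)-f_i(w')=\sum_{l>t}c_{il}(w_l-w'_l)$ with $\deg c_{il}<m$. The \emph{B\'ezoutian} $\Bez(w,w')=\det(c_{il})$ has total degree at most $Nm$. It vanishes if $w\neq w'$ are common zeros of the $f_i$, and $\Bez(w,w)=\det(\partial f_i/\partial w_l)_{l>t}$.

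\begin{theorem}[Chardin \cite{Ch}; Chardin--Philippon \cite{CP}]\label{thm:hilb}
Let $W\subset\Aff^N$ be an irreducible variety of dimension $t$.
\begin{enumerate}
\item $\HF_W(n)\leqslant\deg W\binom{n+t}{t}$.
\item Suppose $W$ is a component of the scheme $f_1=\dots=f_{N-t}=0$, and $Y$ is a closed subscheme of that scheme with support $W$. Then $\HF_Y(n)\geqslant\deg Y\binom{n-Nm+t}{t}$ for $n\geqslant Nm$.
\end{enumerate}
\end{theorem}

We need (2) for nonreduced $Y$, so we recall a proof. In general coordinates, the generic fiber of $Y\to\Aff^t$ has length $\deg Y$ and is supported at an isolated zero of the $f_i$ over $k(w_1,\dots,w_t)$. By Scheja and Storch \cite{SS} (see also \cite{BMP}), the B\'ezoutian is a nondegenerate tensor on the local algebra of an isolated zero. That algebra is therefore spanned by monomials of degree at most $Nm$. So $\deg Y$ such monomials are linearly independent over $k[w_1,\dots,w_t]$ in $\OO(Y)$, which gives (2).

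\section{A variety containing the curve}\label{sec:W}

In this section $g$ is large, and $D$ is an effective divisor on $X$ of degree $d\leqslant g^2$ such that $L(D)$ generates the field $k(X)$. We first look for a range of degrees in which $X$ acquires no new equations. Choices of this kind are common in the polynomial method; compare \cite{Wa}.

\begin{lemma}\label{lem:W}
There are $w_1,\dots,w_N\in L(D)$ with $N=O(\log g)$, an integer $m$ with
\[(\log g)^{10}\leqslant m\leqslant\exp\bigl(O(\sqrt{\log g\log\log g})\bigr),\]
and an irreducible variety $W\subset\Aff^N$ of some dimension $t$ containing the image of $X$, with the following properties.
\begin{enumerate}[label={(\alph*)}]
\item Each element of $L(D)$ is a quotient of polynomials of degree at most $N$ in the $w_i$.
\item A polynomial of degree at most $4N^2m$ which vanishes on $X$ vanishes on $W$.
\item There are $f_1,\dots,f_{N-t}$ of degree at most $m$ vanishing on $W$ such that $\vartheta=\det(\partial f_i/\partial w_l)_{l>t}$ does not vanish identically on $X$.
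\item $(1:w_1:\dots:w_t)$ is a finite morphism from the projective closure of $W$ to $\PP^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $U_0=k$. As long as some nonzero $w_{i+1}\in L(D)$ has $U_i\cap w_{i+1}U_i=0$, put $U_{i+1}=U_i+w_{i+1}U_i$. Since $U_i\subset L(iD)$, we have $2^i\leqslant id+1$. So the process stops after $N=O(\log g)$ steps, and then (a) holds.

Let $I(n)$ be the space of polynomials of degree at most $n$ vanishing on $X$. Let $t(n)$ be the largest dimension of a component of its zero set that contains $X$. This is a nonincreasing function of $n$, and
\[(n/N)^{t(n)}\leqslant\binom{n+t(n)}{t(n)}\leqslant\HF_X(n)\leqslant nd+1.\]
Put $\Lambda=\lceil\log g\rceil^3\geqslant4N^2$ and $R=\lceil\sqrt{\log g/\log\log g}\,\rceil$. Then $t(\Lambda^R)=O(R)$. Hence there is $m_0=\Lambda^{R+2i}$, with $0\leqslant i=O(R)$, such that $t(m_0)=t(\Lambda^2m_0)$. Call this value $t$ and set $m=\Lambda m_0$. Let $W$ be a $t$-dimensional component of the zero set of $I(\Lambda m)$ containing $X$. Then (b) holds, and $W$ is also a component of the zero sets of $I(m)$ and $I(m_0)$.

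Let $Y$ be the primary component along $W$ of the scheme defined by $I(m)$. We apply Theorem \ref{thm:hilb} with $N-t$ general elements of $I(m_0)$:
\[\deg Y\binom{m-Nm_0+t}{t}\leqslant\HF_Y(m)\leqslant\HF_X(m)\leqslant\HF_W(m)\leqslant\deg W\binom{m+t}{t}.\]
The ratio of the two binomial coefficients is at least $(1-N/\Lambda)^t>1/2$. Since $\deg Y$ is a multiple of $\deg W$, the scheme $Y$ is generically reduced. So some $f_1,\dots,f_{N-t}\in I(m)$ have independent differentials at a general point of $W$. After a general linear change of coordinates, (d) holds and $\vartheta$ is nonzero on $W$. As $\deg\vartheta\leqslant Nm$, it is nonzero on $X$ by (b).
\end{proof}

Fix these data. Let $\Wb$ be the normalization of the projective closure of $W$, and let $H$ be the pullback of the hyperplane at infinity. The open set $W^\circ=\{\vartheta\neq0\}\subset W$ is \'etale over $\Aff^t$ and meets $X$. We therefore have a morphism $X\to\Wb$, and $H|_X\leqslant D$.

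For a power $Q$ of $p$, each $f\in k(W)$ has a unique expansion
\[f=\sum_{\alpha\in\{0,\dots,Q-1\}^t}w_1^{\alpha_1}\cdots w_t^{\alpha_t}f_\alpha^Q.\]
The same holds in every local ring of $W^\circ$. In particular, if $f\in(a_1^Q,a_2^Q)$ in such a ring, then all $f_\alpha\in(a_1,a_2)$. The next lemma uses this expansion to turn sections of very large degree into sections of small degree. Frobenius roots are used in this way in the theory of test ideals \cite{BMS}, and here they take the place of the vanishing theorems in \cite{EV}.

\begin{lemma}\label{lem:roots}
If $E$ is a Weil divisor on $\Wb$ and $f\in L(QE)$, then $\vartheta f_\alpha\in L(E+NmH)$ for all $\alpha$. If $E=\lambda H$ with $\lambda\geqslant 0$, then $\vartheta f_\alpha$ is the restriction of a polynomial of degree at most $\lambda+Nm$.
\end{lemma}

\begin{proof}
Let $\Tr$ be the trace from $k(W)$ to $k(w_1,\dots,w_t)$. Write $\Bez(w,w')=\sum u_i(w)b_i(w')$ with $\deg u_i+\deg b_i\leqslant Nm$. Summing over the generic fiber of $W\to\Aff^t$ gives
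\begin{equation}\label{eq:trace}
\vartheta f_\alpha=\sum_iu_i\Tr(b_if_\alpha)=\sum_iu_i\,\bigl(\Tr(b_i^Qf)\bigr)_\alpha .
\end{equation}
If $f\in L(Q\lambda H)$, then $\Tr(b_i^Qf)$ is a polynomial of degree at most $Q(\lambda+\deg b_i)$. This proves the second claim.

The first claim can be checked over the local ring $\OO$ of each prime divisor of $\PP^t$. The integral closure of $\OO$ in $k(W)$ is a principal ideal domain. After multiplying $f$ by a $Q$-th power, we may thus assume that $E$ is zero over $\OO$, so that $f$ is integral over $\OO$. If the prime divisor meets $\Aff^t$, then $\Tr(b_i^Qf)$ lies in $\OO$, and so do the coefficients of its expansion. If it is the hyperplane at infinity, then $\Tr(b_i^Qf)$ has a pole of order at most $Q\deg b_i$ there, and its coefficients have poles of order at most $\deg b_i$. In both cases \eqref{eq:trace} gives the claim.
\end{proof}

\begin{definition}
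A \emph{family} is an effective horizontal Weil divisor $\Gamma$ on $X\times\Wb$, not containing $X\times X$, such that $\Gamma_x$ is a subdivisor of a member of $|NH|$ for general $x$. We write $\Gamma|_X$ for the horizontal part of its restriction to $X\times X$. This is well defined because $W^\circ$ is smooth.
\end{definition}

\begin{lemma}\label{lem:gcd}
If two families $\Gamma_1,\Gamma_2$ have no common component, then the greatest common divisor of $\Gamma_1|_X$ and $\Gamma_2|_X$ has degree at most $8N^2d/m$.
\end{lemma}

\begin{proof}
Call this degree $\ell$. We may assume that both families are nonzero. We may also assume $t\geqslant2$, since otherwise $\Wb=X$ and $\ell=0$.

Each $\Gamma_i$ defines a rational map from $\Wb$ to a symmetric power $X^{(\delta_i)}$. Let $W'\to\Wb$ be a normal projective birational model on which both maps are morphisms. The strict transform of $\Gamma_i$ is the pullback of the universal divisor. Its fibers over points of $X$ are pullbacks of the ample divisors $x+X^{(\delta_i-1)}$, so they are nef, Cartier and numerically equivalent.

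Choose general points $x_0,\dots,x_s\in X(k)$, where $s=m^2-1$, and let $A_i^l$ be the fiber over $x_l$. These divisors have no exceptional components, so $NH-A_i^l$ is equivalent to an effective divisor. Also $A_1^l$ and $A_2^l$ have no common component. Put $\lambda=N^2m$ and $M=\lambda H+A_1^0+A_2^0$.

Fix $l$ and drop it from the notation. The divisors $M$, $M-A_1$, $M-A_2$ and $M-A_1-A_2$ are nef. By Theorem \ref{thm:RR}, the subspace $L(QM-QA_1)+L(QM-QA_2)$ has codimension $(c+o(1))Q^t/t!$ in $L(QM)$ as $Q\to\infty$, where
\begin{align*}
c&=M^t-(M-A_1)^t-(M-A_2)^t+(M-A_1-A_2)^t\\
&\leqslant t^2M^{t-2}A_1A_2\leqslant N^4M^{t-2}H^2\leqslant M^t/m^2 .
\end{align*}
Since $s<m^2$ and $M^t>0$, the subspaces for $l=1,\dots,s$ have a nonzero common element when $Q$ is a large power of $p$.

An inclusion $\OO(M)\subset\OO((\lambda+2N)H)$ turns this element into a nonzero $f\in L(Q(\lambda+2N)H)$. For each $l\geqslant 1$, locally on $W^\circ$, we have $f\in(a_1^Q,a_2^Q)$, where $a_i$ is an equation of $A_i^l$. Choose $\alpha$ with $f_\alpha\neq0$; then $f_\alpha\in(a_1,a_2)$. By Lemma \ref{lem:roots}, $\vartheta f_\alpha$ is a polynomial of degree at most $\lambda+2N+Nm\leqslant4N^2m$, so it is nonzero on $X$ by Lemma \ref{lem:W}(b).

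The fibers of $\gcd(\Gamma_1|_X,\Gamma_2|_X)$ over $x_1,\dots,x_s$ are disjoint divisors of degree $\ell$ lying over $W^\circ$, and $\vartheta f_\alpha$ vanishes on all of them. Hence $(m^2-1)\ell\leqslant4N^2md$.
\end{proof}

\begin{lemma}\label{lem:image}
Let $\Gamma$ be a family which is a prime divisor, and let $B\subset J$ be the image of the endomorphism induced by $\Gamma|_X$. Then $\dim B\leqslant16N^2m^2d^2/g$.
\end{lemma}

\begin{proof}
Put $Z=\Gamma|_X$ and $D_1=(Nm+1)D$. We claim that $D_1+b$ is an effective class for every $b\in B$. This is a closed condition, and torsion points of order prime to $p$ are dense in $J$. So we may assume $b=Z_\xi$, where $\xi$ is a divisor on $X$ with $\nu\xi=\dv\varphi$ and $p\nmid\nu$. We may also assume that $\xi$ avoids the finitely many $x$ for which $\Gamma_x$ contains $X$.

Let $E=\Gamma_\xi$, and let $\psi\in k(W)$ be the norm of $\varphi$ along $\Gamma\to\Wb$. Then $\dv\psi=\nu E$. Near a general point of $X$, the value $\psi(w)$ is the product of the values of $\varphi$ on the fiber of $\Gamma$ over $w$. So $\psi|_X$ is a nonzero constant times the norm of $\varphi$ along $Z$, and $\dv(\psi|_X)=\nu Z_\xi$.

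Take a large power $Q$ of $p$ with $Q\equiv1\pmod\nu$. Since $H$ is ample, some $f_0\in L(E+QH)$ is a unit at the generic point of $X$. Then $f=f_0\psi^{-(Q-1)/\nu}$ lies in $L(Q(E+H))$ and is a unit at that point, and hence so is some $f_\alpha$. By Lemma \ref{lem:roots}, $u=\vartheta f_\alpha$ lies in $L(E+(Nm+1)H)$. Thus $u^\nu\psi\in L(\nu(Nm+1)H)$. Restricting to $X$ and dividing by $\nu$ gives $\dv(u|_X)+Z_\xi+D_1\geqslant0$, which proves the claim.

We conclude as in \cite{AH}. Consider the pairs of effective divisors whose classes are $D_1+b$ and $D_1-b$ for some $b\in B$. They form a projective set which surjects onto $B$, and addition maps it to $|2D_1|$ with finite fibers. So $\dim B\leqslant\dim|2D_1|$. The system $|2D_1|$ is birational of degree at most $4Nmd$, and Theorem \ref{thm:cast} applies.
\end{proof}

\section{Exponents of Jacobians}\label{sec:main}

Let $X,G,h,e$ be as in Theorem \ref{thm:spectrum}. That theorem is trivial if $e(h+1)\geqslant g$, and also for bounded $g$ once $C$ is large. So we assume that $g$ is large and that $e(h+1)<g$. Put
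\[j=2h+\lceil100\log g\rceil,\qquad d=2ej\leqslant g^2 .\]
For $x\in X(\F_{q^{2j}})$ the divisor $[x]_{2j}$ is defined over $\F_q$, so the classes of the divisors $e[x]_{2j}$ lie in one coset of $G$. By the Weil bounds there are an effective divisor $D$ of degree $d$ and a set $S\subset X(\F_{q^{2j}})$ such that
\begin{equation}\label{eq:S}
e[x]_{2j}\equiv D\quad\text{for all }x\in S,\qquad\#S\geqslant\tfrac12q^{2j-h}\geqslant g^{10}q^{3j/2}.
\end{equation}

Let $\mathcal E$ be the direct image under $\pr_1\colon X\times X\to X$ of the restriction of $\pr_2^*\OO(D)$ to $e(\Delta_0+\dots+\Delta_{j-1})$. It is a vector bundle of rank $ej$. Let $\mathcal K$ be the kernel of the evaluation map $L(D)\otimes\OO_X\to\mathcal E$. This is a subbundle, and its fiber $\mathcal K_x$ is $L(D-e[x]_j)$ for general $x$.

\begin{lemma}\label{lem:base}
The bundle $\mathcal K$ is nonzero. Let $Z$ be the largest divisor on $X\times X$ along which $\pr_1^*\mathcal K\to\pr_2^*\OO(D)$ vanishes. Then $Z$ is supported on the curves $\Delta_i$, and
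\[Z_x=\sum_{-j/2<i\leqslant3j/2}z_iF^ix,\qquad0\leqslant z_i\leqslant e,\qquad\deg Z\geqslant d/2 .\]
Moreover, $L(D)$ generates $k(X)$.
\end{lemma}

\begin{proof}
The bundle $\mathcal E$ is filtered by line bundles $(\pr_2^*\OO(D))(-Y)|_{\Delta_i}$, with $0\leqslant i<j$ and $0\leqslant Y\leqslant e(\Delta_0+\dots+\Delta_{j-1})$. Each has degree at most $q^j(d+2ge)\leqslant3g^2q^j$. So every subsheaf of $\mathcal E$ has degree at most $\beta=2g^4q^j$. The image of the evaluation map is globally generated, so it has nonnegative degree. Comparing it with its saturation, we see that the rank of the evaluation map drops at no more than $\beta$ points, and that $\deg\mathcal K\geqslant-\beta$.

Remove these points from $S$, along with the points of degree less than $2j$, of which there are at most $g^4q^j$. By \eqref{eq:S}, at least half of $S$ remains. For each remaining $x$, the fiber $\mathcal K_x$ contains a section with divisor $e[x]_{2j}$. Therefore $\mathcal K\neq0$ and
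\begin{equation}\label{eq:special}
Z_x\leqslant e[x]_{2j}.
\end{equation}

By Riemann--Roch, $\mathcal K\otimes\mathcal M$ has a nonzero section when $\mathcal M$ is a line bundle of degree $\beta+g$. So $Z$ is contained in the divisor $Z'$ of a nonzero section of $\mathcal M\boxtimes\OO(D)$. The number $Z'\cdot\Delta_i$ equals $\beta+g+q^id$ for $i\geqslant0$, and $q^{-i}(\beta+g)+d$ for $i<0$. Also $Z'$ contains $\Delta_i$ at most $d$ times. Hence, for $-j/2<i\leqslant3j/2$, any component $\Theta\neq\Delta_i$ of $Z$ satisfies
\[\Theta\cdot\Delta_i\leqslant Z'\cdot\Delta_i+2gdq^{|i|}\leqslant6g^4q^{3j/2}.\]
Since $\mathcal K$ is a subbundle, every component $\Theta$ of $Z$ dominates the first factor. By \eqref{eq:special}, it meets one of these $2j$ curves $\Delta_i$ above each remaining point of $S$. If $\Theta$ were not one of them, we would get $\#S\leqslant12g^6q^{3j/2}$, contradicting \eqref{eq:S}. So $Z_x$ has the stated form. The bound $z_i\leqslant e$ follows from \eqref{eq:special}, and $Z_x\geqslant e[x]_j$ by construction.

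Finally, let $X\to X'$ correspond to the field generated by $L(D)$. Each component of $X\times_{X'}X$ lies in $Z$ and has the same degree over both factors, so it is $\Delta_0$. Thus $X\to X'$ is purely inseparable. But $L(D)$ contains any $p$-th root in $k(X)$ of any of its elements, so it contains a function which is not a $p$-th power. Hence $X'=X$.
\end{proof}

The results of Section \ref{sec:W} now apply to $D$, and they yield the relation from which our bounds follow.

\begin{theorem}\label{thm:mainfull}
Suppose $g$ is large and $e(h+1)<g$. There is a polynomial $a\in\Z[T]$, with coefficients in $[0,e]$ and $a(0)\neq0$, such that
\begin{enumerate}
\item all but at most $\omega(g)(h+1)^2e^2/g$ of the Frobenius eigenvalues of $X$ are roots of $a$;
\item if $h=0$, then the sum of the coefficients of $a$, with a largest one omitted, is $o(e)$.
\end{enumerate}
\end{theorem}

\begin{proof}
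\textbf{Step 1: Extending sections to $W$.}
By Lemma \ref{lem:W}(a), each $f\in L(D)$ is a quotient of polynomials of degree at most $N$. The same quotient defines $\tilde f\in k(W)$, regular at the generic point of $X$. The map $f\mapsto\tilde f$ is well defined and linear, because the identities to be checked have degree at most $3N$ and Lemma \ref{lem:W}(b) applies.

A nonzero rational section $\sigma\in k(X)\otimes L(D)$ of $\mathcal K$ therefore extends to a rational function $\tilde\sigma$ on $X\times\Wb$ with no horizontal poles. Let $\Gamma(\sigma)$ be the horizontal part of $\dv\tilde\sigma$. For general $x$, the function $\tilde\sigma(x,\cdot)$ is a quotient of polynomials of degree at most $N$. So $\Gamma(\sigma)$ is a family, and $\Gamma(\sigma)|_X$ is the horizontal part of $\dv\sigma$.

\smallskip\noindent\textbf{Step 2: A common component.}
Choose $\sigma_1$, and then a general $\sigma_2$, so that the greatest common divisor of $\Gamma(\sigma_1)|_X$ and $\Gamma(\sigma_2)|_X$ is $Z$. Write $\Gamma(\sigma_i)=\Gamma_0+\Gamma_i$, where $\Gamma_0$ is the greatest common divisor of the two families. Then
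\[Z=\Gamma_0|_X+\gcd(\Gamma_1|_X,\Gamma_2|_X).\]
By Lemma \ref{lem:gcd} the last term has degree at most $8N^2d/m<d/2$. So $\Gamma_0$ has a prime component $\Gamma$ with $0\neq\Gamma|_X\leqslant Z$. By Lemma \ref{lem:base}, the fiber of $\Gamma|_X$ over $x$ is $\sum a_iF^ix$, with at most $2j$ terms and $0\leqslant a_i\leqslant e$.

Let $a$ be $\sum a_iT^i$ divided by the lowest power of $T$ occurring in it. Since $F$ is bijective on $J(k)$, the endomorphisms $a(F)$ and $\Gamma|_X$ have the same image $B$. The number of eigenvalues which are not roots of $a$ is at most $2\dim B$, and so at most $32N^2m^2d^2/g$ by Lemma \ref{lem:image}. As $d=O(e(h+1)\log g)$, this proves (1).

\smallskip\noindent\textbf{Step 3: One coefficient dominates.}
For $l>0$, the pullback of $\Gamma$ under $F^l\times\mathrm{id}$ is a family with irreducible support. This support is not $\Gamma$. Otherwise the geometric generic fiber of $\Gamma\to\Wb$ would be a finite set of points of $X$ stable under $F^l$. These points would lie in $X(k)$, and $\Gamma$ would not dominate $X$.

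The restriction of the pullback to $X\times X$ has fibers $\sum a_iF^{i+l}x$. So Lemma \ref{lem:gcd} gives $\min(a_i,a_{i+l})\leqslant8N^2d/m$ for all $i$ and all $l>0$. The sum in (2) is therefore at most $32N^2j^2e/m$, which is $o(e)$ when $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
Let $P\in\Z[T]$ be the monic squarefree polynomial whose roots are the eigenvalues that are roots of $a$. Put $r=\deg P$ and $\rho=|P(0)|=q^{r/2}$. Since $P$ divides $a$ in $\Z[T]$,
\begin{equation}\label{eq:rho}
\rho\mid a(0),\qquad\text{and so}\qquad q^{r/2}\leqslant e.
\end{equation}
The roots of $P$ form the required set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
Take $h=0$, write $\omega=\omega(g)$ and $\mu=\mu(X)$, and assume $e<g/\omega$. This forces $g$ to be large. With $P$ as above, at most $g/\omega$ eigenvalues are not roots of $P$. In particular $r\geqslant1$, so $p$ divides $\rho$ and $e\geqslant p$.

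\smallskip\noindent\textbf{Step 1: The multiplicity term.}
We have $r\mu\geqslant2g-g/\omega$. Together with \eqref{eq:rho}, this gives
\[q^{g/\mu}\leqslant e^{1+1/\omega}\leqslant e\,g^{1/\omega}=(1+o(1))e .\]

\smallskip\noindent\textbf{Step 2: The gonality term.}
We use an explicit formula argument; see \cite{EHR} for related bounds on curves with few eigenvalues. Put $\gamma=\gon X$. Since $0\leqslant\#X(\F_{q^n})\leqslant\gamma(q^n+1)$, the eigenvalues $\pi$ satisfy
\[\Bigl|\sum_\pi(\pi/\sqrt q)^n\Bigr|\leqslant(\gamma-1)(q^{n/2}+q^{-n/2})\qquad(n\neq0).\]
Write $P(\sqrt q\,T)=\sum c_iT^i$. The $c_i$ are real, $|c_i|=|c_{r-i}|$, and $|c_0|=|c_r|=\rho$. Put $\|c\|^2=\sum c_i^2$ and $\Sigma=\sum|c_i|q^{-i/2}$, so that $\sum|c_i|q^{i/2}=\rho\Sigma$. We bound $\sum_\pi|P(\pi)|^2$ from below by expanding the square, and from above by Cauchy--Schwarz:
\[2g\|c\|^2-2(\gamma-1)\rho\Sigma^2\leqslant\sum_\pi|P(\pi)|^2\leqslant\frac g\omega(r+1)\|c\|^2 .\]
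As $r=O(\log g)$, the right side is $o(g)\|c\|^2$. It remains to show that
\begin{equation}\label{eq:goal}
2\rho\Sigma^2\leqslant(1+o(1))\,e\,\|c\|^2 .
\end{equation}

Suppose first that $e\geqslant2\rho$. By symmetry $\Sigma=\frac12\sum|c_i|(q^{-i/2}+q^{-(r-i)/2})$, so Cauchy--Schwarz gives
\[2\rho\Sigma^2\leqslant\Bigl(\frac{q}{q-1}\rho+r+1\Bigr)\|c\|^2\leqslant(e+r+1)\|c\|^2 .\]
This proves \eqref{eq:goal}, since $r\leqslant2\log_2e$ and $e\to\infty$ with $g$ by \cite{St}.

Suppose now that $e<2\rho$. By \eqref{eq:rho}, $a(0)=\rho>e/2$. By Theorem \ref{thm:mainfull}(2), the other coefficients of $a$ have sum $o(\rho)$, so $a$ has no zero in the closed unit disc. The same is then true of $a/P$, an integer polynomial with constant term $\pm1$. Such a polynomial is constant, so $a=P$. Thus $\Sigma=a(1)=(1+o(1))\rho$. Since $\|c\|^2\geqslant2\rho^2$ and $\rho\leqslant e$, we again get \eqref{eq:goal}.
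\end{proof}

\section{Exponents of relative class groups}\label{sec:relative}

As in the corresponding argument of \cite{KK}, the only property of the covering that we use is the order of $\Pic^0X_2$.

\begin{proof}[Proof of Theorem \ref{thm:relative}]
The group $G=\phi^*\Pic^0X_2$ has order at most $(\sqrt q+1)^{2g_2}\leqslant q^{3g_2}$. Put $\omega=\omega(g_1)$ and suppose $e<g_1/((g_2+1)\omega)$. By Theorem \ref{thm:spectrum} with $h=3g_2$, all but $9g_1/\omega$ eigenvalues of $X_1$ lie in a set of at most $2\log_qe$ numbers. Hence $2\mu(X_1)\log_qe\geqslant2g_1-9g_1/\omega$, and so
\[q^{g_1/\mu(X_1)}\leqslant e^{1+9/\omega}\leqslant e\,g_1^{9/\omega}=(1+o(1))e .\qedhere\]
\end{proof}

The factor $\omega(g)$ comes almost entirely from the choice of scale in Lemma \ref{lem:W}, and we do not know whether a power of $\log g$ would do. The factor $g_2+1$ makes Theorem \ref{thm:relative} trivial for unramified coverings of bounded degree. This suggests the following.

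\begin{question}
Suppose $\phi\colon X_1\to X_2$ is a separable covering of degree at least two, and the Frobenius eigenvalues of $X_1$ are distinct. Is the exponent of the relative class group at least $g_1^{1-o(1)}$?
\end{question}

\end{document}
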